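\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{xpl}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem*{rmk*}{Remark}

\title[The Centralizing Conjecture and Equicontinuous Products]{The Centralizing Conjecture for Monoids with Equicontinuous Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The centralizing conjecture of Hofmann and Mostert asserts that a compact group of automorphisms of a compact connected monoid with zero has a connected fixed point set. We prove this for all compact groups, provided the $n$-fold products of the monoid are equicontinuous. The proof extends Gowers' Ramsey theorem from sign changes to arbitrary permutations, and hence extends his $c_0$ theorem to vector-valued and quaternionic sequences. The conjecture for arbitrary monoids is not settled here.
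\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

Every compact connected monoid contains a connected commutative submonoid running from the identity to the minimal ideal. Hofmann and Mostert proved this in \cite{HMo66} and conjectured that the submonoid can be chosen inside the centralizer of the group of units. In terms of automorphisms, their \emph{centralizing conjecture} reads as follows.
\begin{quote}
\emph{If a compact group acts by automorphisms on a compact connected monoid with zero, then the set of fixed points is connected.}
\end{quote}
This holds for connected abelian groups \cite{HMo66}. Hofmann and Mislove proved the centralizer form for left normal groups of units \cite{HMi71} and under several other hypotheses \cite{HMi75}.

A natural approach is to use the acyclicity of such monoids, but this cannot suffice for non-solvable groups. Indeed, every finite non-solvable group acts on a disc without fixed points, even though the fixed point set of each solvable subgroup is again a disc \cite{Oli76}. We replace cohomology with an ultrafilter argument which ignores the algebraic structure of the group. In exchange, we require that moving every factor of a product slightly should move the product slightly, however many factors there are. Such monoids need not be commutative, regular or finite dimensional.

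\begin{rmk*}
This hypothesis is a real restriction. For instance, it fails for $[0,1]$ under ordinary multiplication. So we fall short of the full conjecture, which as far as we know remains open even for the alternating group $A_5$.
\end{rmk*}

\subsection*{Outline}

Section \ref{Prelim} introduces words whose letters carry heights, together with a closeness relation on ultrafilters of such words.

In Section \ref{Towers} we study towers of minimal idempotent ultrafilters. The central result is Theorem \ref{Unique}, which says that any two towers are close. A tower is therefore almost invariant under every symmetry of the alphabet. This gives an equivariant form of Gowers' Ramsey theorem in Theorem \ref{Ramsey}.

In Section \ref{Monoids} we map towers into a compact monoid and obtain a connected chain of fixed idempotents in Theorem \ref{Main}. Our case of the conjecture is Corollary \ref{Centralizing}. Section \ref{Sequences} contains the application to $c_0$.

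\subsection*{Background}

For a one letter alphabet, our words form the space $\mathrm{FIN}_k$ of Gowers \cite{Gow92}. Our construction of towers is his construction of coherent idempotents, with minimality added (see also \cite[Chapter 2]{Tod10} and \cite{Lup17}). Gowers also treated two letters exchanged by a sign change, by forming alternating sums of ultrafilters. In place of such a formula, we use the fact that any two minimal idempotents are conjugate, followed by a regrouping of factors in the manner of the Eilenberg swindle. The passage from idempotents to block sequences is the Galvin--Glazer method.

\begin{rmk*}
Related invariance theorems do depend on the group. Farah and Solecki's theorem on extreme amenability of $L_0$ groups over diffuse submeasures \cite{FS08} concerns compact solvable groups, while on Hilbert spheres approximate invariance forces the representation to be amenable \cite{Pes00}. Theorems \ref{Ramsey} and \ref{c0} need neither solvability nor amenability.
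\end{rmk*}

\section{Preliminaries}\label{Prelim}

\subsection{Minimal Idempotents}

Compact spaces are taken to be Hausdorff. The idempotents of a semigroup are ordered by
\[e\leq f\qquad\Leftrightarrow\qquad e=ef=fe.\]
A semigroup with a topology is \emph{right topological} if each map $p\mapsto pq$ is continuous. We use the following facts about any non-empty compact right topological semigroup $R$, for which see \cite[Chapters 1 and 2]{HS12}.
\begin{enumerate}
\item $R$ contains an idempotent.
\item Every idempotent of $R$ lies above a minimal idempotent.
\item If $e$ is a minimal idempotent then $eRe$ is a group with identity $e$.
\end{enumerate}
The next consequence is also standard.

\begin{prp}\label{Conjugate}
If $e,f\in R$ are minimal idempotents then, for some $y,z\in R$,
\[yz=e\qquad\text{and}\qquad zy=f.\]
\end{prp}

\begin{proof}
Let $h$ be the inverse of $efe$ in $eRe$ and put $y=ef$ and $z=fh$. Then $yz=efh=efeh=e$. Also $(zy)(zy)=zey=zy$, so $zy$ is an idempotent in the group $fRf$. Hence $zy=f$.
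\end{proof}

\subsection{Words}

\begin{center}
\textbf{Until the end of Section \ref{Towers}, $A$ is a fixed non-empty set.}
\end{center}

A \emph{letter} is a symbol $ja$, where $a\in A$ and $j\in\{0,1,2,\ldots\}$ is its \emph{height}. All the letters $0a$ are identified with a single letter $0$. So the letters form a star with one ray for each $a\in A$. We give this star its path metric
\[d(ia,jb)=\begin{cases}|i-j|&\text{if }a=b,\\ i+j&\text{if }a\neq b.\end{cases}\]

\begin{dfn}
A \emph{word} is a function from $\mathbb{N}$ to the letters whose support, the set of positions with a non-zero letter, is finite. Its \emph{height} is the largest height of its letters. We let
\begin{align*}
W&=\text{the set of all words},\\
W_k&=\text{the set of words of height exactly $k$},\\
W^{>n}&=\text{the set of words supported beyond $n$}.
\end{align*}
\end{dfn}

The only word in $W_0$ is the empty word, which we denote by $o$. We measure distances between words by
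\[d(v,w)=\max_nd(v(n),w(n)).\]
Write $v<w$ if each position in the support of $v$ precedes each position in the support of $w$. In this case $vw$ denotes the word agreeing with $v$ and $w$ on their respective supports and equal to $0$ elsewhere.

Two kinds of operations act on words letter by letter. Gowers' \emph{tetris map} $T$ and the permutations $\sigma$ of $A$ both fix $0$ and, for $j\geq1$, are given by
\[T(ja)=(j-1)a\qquad\text{and}\qquad\sigma(ja)=j\sigma(a).\]
Each $\sigma$ commutes with $T$, and both preserve the partial product.

\subsection{Ultrafilters}

Let $\gamma W$ be the compact space of ultrafilters on $W$ which contain every $W^{>n}$. Let $\gamma W_k$ be the non-empty closed subspace of those which also contain $W_k$. For $X\subseteq W$ and $v\in W$, put
\[v^{-1}X=\{w\in W:v<w\text{ and }vw\in X\}.\]
As usual for located words (see \cite{BBH94} or \cite[Chapter 2]{Tod10}), the formula
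\[\tag{Product}X\in pq\qquad\Leftrightarrow\qquad\{v:v^{-1}X\in q\}\in p\]
makes $\gamma W$ a compact right topological semigroup. Its identity is the principal ultrafilter at $o$, which is the only element of $\gamma W_0$. Moreover,
\[(\gamma W_i)(\gamma W_j)\subseteq\gamma W_{\max(i,j)}.\]

Neither $T$ nor $\sigma$ enlarges supports, so both extend to continuous endomorphisms of $\gamma W$. Each $\sigma$ restricts to an automorphism of each $\gamma W_k$, while
\begin{equation}\label{Onto}
T[\gamma W_{k+1}]=\gamma W_k.
\end{equation}
This is clear for $k=0$. For $k\geq1$, raising the height of each non-zero letter by one gives a support preserving right inverse to $T:W_{k+1}\rightarrow W_k$.

\subsection{Closeness}

\begin{dfn}
For $X\subseteq W$, let $X^+=\{w\in W:\exists v\in X\ (d(v,w)\leq1)\}$. We call $p,q\in\gamma W$ \emph{close}, written $p\approx q$, if
\[\tag{Close}X\in p\qquad\Rightarrow\qquad X^+\in q.\]
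\end{dfn}

This relation is reflexive. We do not claim that it is transitive, so errors may add up when approximations are made one after another. The point of \eqref{Mult} below is that they do not add up when the approximations are made side by side.

\begin{prp}
For all $p,p',q,q'\in\gamma W$,
\begin{gather}
\label{Sym}p\approx q\qquad\Rightarrow\qquad q\approx p.\\
\label{Tet}p\approx Tp.\\
\label{Mult}p\approx q\quad\text{and}\quad p'\approx q'\qquad\Rightarrow\qquad pp'\approx qq'.
\end{gather}
\end{prp}

\begin{proof}\
\begin{itemize}
\item[\eqref{Sym}] Suppose $p\approx q$ and $X\in q$ but $X^+\notin p$. Then $(W\setminus X^+)^+\in q$. This is impossible, as $(W\setminus X^+)^+$ is disjoint from $X$.

\item[\eqref{Tet}] We have $d(w,Tw)\leq1$ for every word $w$, so $X\subseteq T^{-1}[X^+]$. Thus $X\in p$ implies $X^+\in Tp$.

\item[\eqref{Mult}] Take $X\in pp'$. Then $Y=\{v:v^{-1}X\in p'\}\in p$ and hence $Y^+\in q$. Given $u\in Y^+$, choose $v\in Y$ with $d(u,v)\leq1$, and choose $n$ bounding the supports of $u$ and $v$. The set $B=v^{-1}X\cap W^{>n}$ belongs to $p'$, so
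\[B^+\cap W^{>n}\in q'.\]
For each $u'$ in this set there is $v'\in B$ with $d(u',v')\leq1$. As $u$ and $v$ are supported up to $n$, while $u'$ and $v'$ are supported beyond $n$, we get $d(uu',vv')\leq1$ and hence $uu'\in X^+$. Thus $u^{-1}X^+\in q'$ for all $u\in Y^+$, which gives $X^+\in qq'$.\qedhere
\end{itemize}
\end{proof}

\section{Towers}\label{Towers}

\subsection{Existence}

\begin{dfn}
A \emph{tower} is a sequence $(e_k)_{k\geq0}$ in $\gamma W$ such that, for all $k$,
\begin{gather*}
\tag{Minimal}e_k\text{ is a minimal idempotent of }\gamma W_k.\\
\tag{Coherent}Te_{k+1}=e_k.\\
\tag{Decreasing}e_{k+1}\leq e_k.
\end{gather*}
\end{dfn}

The last condition implies that, for all $i$ and $j$,
\begin{equation}\label{Absorb}
e_ie_j=e_{\max(i,j)}.
\end{equation}

\begin{prp}\label{Exist}
Towers exist.
\end{prp}

\begin{proof}
Let $e_0$ be the identity and suppose $e_0,\ldots,e_k$ have been chosen. By \eqref{Onto},
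\[Z=\{p\in\gamma W_{k+1}:Tp=e_k\}\]
is a non-empty compact subsemigroup. Since $e_k\leq Te_k$, both $Ze_k$ and $e_kZ$ are contained in $Z$. It follows that $Ze_k$ is a subsemigroup, and it is compact as a continuous image of $Z$. So it contains an idempotent $p$, which satisfies $pe_k=p$.

Put $f=e_kp\in Z$. Then $ff=e_kpe_kp=e_kpp=f$ and $f\leq e_k$. Choose a minimal idempotent $e_{k+1}$ of $\gamma W_{k+1}$ with $e_{k+1}\leq f$. Now $Te_{k+1}$ is an idempotent of $\gamma W_k$ below $Tf=e_k$, so it equals $e_k$ by minimality.
\end{proof}

\subsection{Approximate Uniqueness}

The construction above involves many choices. Up to closeness, none of them matter.

\begin{thm}\label{Unique}
If $(e_k)$ and $(f_k)$ are towers then $e_k\approx f_k$, for every $k$.
\end{thm}

\begin{proof}
We may assume $k\geq1$. By Proposition \ref{Conjugate}, there are $y,z\in\gamma W_k$ with $yz=e_k$ and $zy=f_k$. For $0\leq j\leq k$, put $y_j=T^{k-j}y$ and $z_j=T^{k-j}z$. Both towers are coherent and $T$ is a homomorphism, so
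\[y_jz_j=e_j\qquad\text{and}\qquad z_jy_j=f_j.\]
Note that $y_0$ and $z_0$ are the identity.

Now let the height rise to $k$ and fall again, by setting
\[(l_0,l_1,\ldots,l_{2k})=(0,1,\ldots,k-1,k,k-1,\ldots,1,0).\]
By \eqref{Absorb}, $e_k$ is the product of the $e_{l_i}$. Expanding this product, discarding its trivial first and last factors and regrouping the rest, we obtain
\[e_k=\prod_{i=0}^{2k}y_{l_i}z_{l_i}=\prod_{i=0}^{2k-1}z_{l_i}y_{l_{i+1}}.\]
Since $|l_{i+1}-l_i|=1$, \eqref{Sym} and \eqref{Tet} give $y_{l_{i+1}}\approx y_{l_i}$. By \eqref{Mult}, we may make all these replacements at once. Thus
\[e_k\approx\prod_{i=0}^{2k-1}z_{l_i}y_{l_i}=\prod_{i=0}^{2k-1}f_{l_i}=f_k.\qedhere\]
\end{proof}

\begin{cor}\label{Invariant}
If $(e_k)$ is a tower then $e_k\approx\sigma e_k$, for every $k$ and every permutation $\sigma$ of $A$.
\end{cor}

\begin{proof}
As $\sigma$ is an automorphism of $\gamma W$ which preserves heights and commutes with $T$, the sequence $(\sigma e_k)$ is also a tower.
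\end{proof}

\subsection{An Equivariant Ramsey Theorem}

For $A=\{+,-\}$, the following result is Gowers' theorem on signed words from \cite{Gow92}.

\begin{thm}\label{Ramsey}
Let $k\geq1$ and let $\Gamma$ be a non-empty finite set of permutations of $A$. For any finite colouring of $W_k$, there are a colour class $X$ and words $w_1<w_2<\cdots$ in $W_k$ such that
\begin{equation}\label{Combination}
(\sigma_1T^{j_1}w_1)\cdots(\sigma_nT^{j_n}w_n)
\end{equation}
lies in $X^+$ whenever $\sigma_1,\ldots,\sigma_n\in\Gamma$, $j_1,\ldots,j_n\in\{0,\ldots,k\}$ and some $j_i$ is $0$.
\end{thm}

\begin{proof}
Take a tower $(e_j)$ and let $X$ be the colour class belonging to $e_k$. Define
\[Y=\{v:v^{-1}X\in e_k\}\qquad\text{and}\qquad Z=\{v:v^{-1}X\in e_j\text{ for all }j\leq k\}.\]
Then $o\in Y$ and, considering $j=0$ and $j=k$, we see that $Z\subseteq X\cap Y$. By \eqref{Absorb},
\[\{w:v<w\text{ and }(vw)^{-1}X\in e_j\}\in e_i\qquad\Leftrightarrow\qquad v^{-1}X\in e_{\max(i,j)}.\]
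Hence, for all $i\leq k$,
\begin{align}
\label{Y}v\in Y\qquad&\Rightarrow\qquad v^{-1}Y\in e_i\quad\text{and}\quad v^{-1}Z\in e_k.\\
\label{Z}v\in Z\qquad&\Rightarrow\qquad v^{-1}Z\in e_i.
\end{align}

Let $F_n$ be the finite set of all words of the form \eqref{Combination}, without requiring any $j_i$ to be $0$. While choosing the $w_n$, we also choose a companion $s'\in Y$ for each $s\in F_n$, so that
\[d(s,s')\leq1\qquad\text{and}\qquad(s\in W_k\ \Rightarrow\ s'\in Z).\]
As $Z\subseteq X$, this will prove the theorem. Start with $F_0=\{o\}$ and $o'=o$.

Suppose stage $n$ is complete, and let $N$ bound the supports of $w_1,\ldots,w_n$ and of all companions chosen so far. For $s\in F_n$ and $0\leq j\leq k$, put
\[B_{s,j}=\begin{cases}W^{>N}\cap s'^{-1}Z&\text{if }s\in W_k\text{ or }j=0,\\ W^{>N}\cap s'^{-1}Y&\text{otherwise}.\end{cases}\]
By \eqref{Y} and \eqref{Z}, $B_{s,j}\in e_{k-j}$. Corollary \ref{Invariant} then gives
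\[B_{s,j}^+\in\sigma e_{k-j}=\sigma T^je_k\]
for all $\sigma\in\Gamma$. There are only finitely many triples $(s,j,\sigma)$, so we can choose $w_{n+1}\in W_k\cap W^{>N}$ with $\sigma T^jw_{n+1}\in B_{s,j}^+$ for all of them.

Each element of $F_{n+1}$ can be written as $s(\sigma T^jw_{n+1})$, and it has height $k$ precisely when $s\in W_k$ or $j=0$. Take $b\in B_{s,j}$ within distance $1$ of $\sigma T^jw_{n+1}$. By the choice of $N$, the word $s'b$ is a suitable companion.
\end{proof}

\begin{rmk}
We cannot replace $X^+$ with $X$. If $A$ is finite, colour each word by the ray containing its first non-zero letter. Then $w$ and $\sigma w$ have different colours whenever $\sigma$ has no fixed points.
\end{rmk}

\section{Compact Monoids}\label{Monoids}

\subsection{Equicontinuous Products}

\begin{center}
\textbf{In this section $S$ is a compact topological monoid and $G$ is a compact group acting continuously on $S$ by automorphisms.}
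\end{center}

We denote the minimal ideal of $S$ by $K$. It is closed and $G$-invariant, and $K=\{0\}$ if $S$ has a zero. An \emph{entourage} is a neighbourhood of the diagonal in $S\times S$.

\begin{dfn}
A subset $C\subseteq S$ has \emph{equicontinuous products} if, for every entourage $U$, there is an entourage $V$ such that, for all $n$ and all $x_i,y_i\in C$,
\[\label{Equi}\tag{Equicontinuous}(x_1,y_1),\ldots,(x_n,y_n)\in V\quad\Rightarrow\quad(x_1\cdots x_n,y_1\cdots y_n)\in U.\]
\end{dfn}

For any one $n$, this is just uniform continuity of multiplication. What we ask is that $V$ be independent of $n$. For example, $S$ itself has equicontinuous products if it has a compatible metric $\rho$ with
\begin{equation}\label{Max}
\rho(xy,x'y')\leq\max(\rho(x,x'),\rho(y,y')).
\end{equation}
The property also passes to closed submonoids and to arbitrary direct products.

\begin{xpl}
The monoid $([0,1],\min)$ satisfies \eqref{Max}. A compact semilattice with small subsemilattices embeds in a power of this monoid \cite{Law69}, so its products are equicontinuous too.
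\end{xpl}

\begin{xpl}\label{Fuzzy}
Let $M_n$ be the monoid of $n\times n$ matrices over $[0,1]$ with the product
\[(ab)_{il}=\max_j\min(a_{ij},b_{jl}).\]
The supremum metric on $M_n$ satisfies \eqref{Max}. For $n\geq3$, $M_n$ is neither commutative nor regular. Now take any group $G$ of permutation matrices and any path in $M_n$ from the identity matrix to the zero matrix. The conjugates of this path generate a compact connected monoid with zero, which has equicontinuous products and on which $G$ acts by conjugation.
\end{xpl}

\subsection{Fixed Chains}

We first use a tower to build a finite chain of idempotents which is almost connected and almost fixed.

\begin{lem}\label{Finite}
Let $C\subseteq S$ be a connected $G$-invariant subset with equicontinuous products, which contains $1$ and meets $K$. For every closed entourage $U$, there are idempotents $1=s_0\geq s_1\geq\cdots\geq s_k\in K$ such that, for all $j$ and all $g\in G$,
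\[(s_j,s_{j-1})\in U\quad\text{(if $j\geq1$)}\qquad\text{and}\qquad(s_j,gs_j)\in U.\]
\end{lem}

\begin{proof}
Take a symmetric entourage $V$ as in \eqref{Equi}. Since $G$ is compact, we may shrink $V$ so that it is also $G$-invariant. As $C$ is connected, there are $x_0,\ldots,x_k\in C$, with $k\geq1$, such that
\[x_0=1,\qquad x_k\in K\qquad\text{and}\qquad(x_j,x_{j+1})\in V\text{ for all }j<k.\]
Put $x_j=x_k$ for $j>k$.

Let $A=G$, with $G$ permuting $A$ by left multiplication. Send the letter $jg$ to the element $gx_j\in C$. This is well defined on the letter $0$, since $gx_0=1$ for all $g$. For any word $w$, let $\pi(w)$ be the product of the images of its letters, in order. Then
\[\pi(vw)=\pi(v)\pi(w),\qquad\pi(gw)=g\pi(w)\qquad\text{and}\qquad\pi[W_k]\subseteq K,\]
the last because $K$ is a $G$-invariant ideal. Two letters at distance at most $1$ lie on a common ray at equal or consecutive heights, so their images form a pair in $V$. Thus \eqref{Equi} yields
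\begin{equation}\label{piWords}
d(v,w)\leq1\qquad\Rightarrow\qquad(\pi(v),\pi(w))\in U.
\end{equation}

For $p\in\gamma W$, let $\pi(p)$ be the limit of $\pi$ along $p$. By continuity, $\pi(gp)=g\pi(p)$ and
\[\pi(pq)=\lim_{v\rightarrow p}\lim_{w\rightarrow q}\pi(v)\pi(w)=\pi(p)\pi(q).\]
We also claim that
\begin{equation}\label{piUltra}
p\approx q\qquad\Rightarrow\qquad(\pi(p),\pi(q))\in U.
\end{equation}
If not then, as $U$ is closed, there are open sets $O\ni\pi(p)$ and $N\ni\pi(q)$ with $(O\times N)\cap U=\emptyset$. The set $X=\{v\in W:\pi(v)\in O\}$ belongs to $p$, so $X^+\in q$. Hence some $w\in X^+$ satisfies $\pi(w)\in N$, which contradicts \eqref{piWords}.

Finally, take a tower $(e_j)$, by Proposition \ref{Exist}, and put $s_j=\pi(e_j)$. These are decreasing idempotents with $s_0=1$, and $s_k\in K$ because $K$ is closed. We have $e_j\approx e_{j-1}$ by \eqref{Tet} and $e_j\approx ge_j$ by Corollary \ref{Invariant}, so \eqref{piUltra} completes the proof.
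\end{proof}

\begin{thm}\label{Main}
Suppose some connected $G$-invariant subset of $S$ has equicontinuous products, contains $1$ and meets $K$. Then there is a compact connected totally ordered set $P$ of idempotents such that
\[1\in P,\qquad P\cap K\neq\emptyset\qquad\text{and}\qquad gx=x\text{ for all }g\in G\text{ and }x\in P.\]
\end{thm}

\begin{proof}
For each closed symmetric entourage $U$, let $P_U$ be the finite chain given by Lemma \ref{Finite}. Direct these entourages by reverse inclusion. The non-empty closed subsets of $S$ are compact in the Vietoris topology, so a subnet of $(P_U)$ converges to some closed set $P$.

Containing $1$ and meeting $K$ are Vietoris closed conditions, as is
\[\forall x,y\in P\ (xy=yx\in\{x,y\}).\]
Each $P_U$ satisfies all three, so $P$ does too. In particular, $P$ is a totally ordered set of idempotents.

Next fix $g\in G$ and a closed entourage $U_0$. Eventually $P_U$ is contained in the closed set $\{x:(x,gx)\in U_0\}$, and hence so is $P$. As $U_0$ was arbitrary, $g$ fixes every element of $P$.

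Lastly, suppose $P$ is the union of two disjoint non-empty closed sets. Choose open neighbourhoods $O$ and $N$ of these sets with disjoint closures. Along the subnet, eventually $P_U$ is contained in $O\cup N$ and meets both $O$ and $N$, while $U$ is disjoint from $O\times N$. Then two consecutive elements of the chain $P_U$ lie on opposite sides, even though they form a pair in $U$. This contradiction shows that $P$ is connected.
\end{proof}

\begin{cor}\label{Centralizing}
Let $S$ be a compact connected monoid with equicontinuous products.
\begin{enumerate}
\item\label{Units} The centralizer of the group of units of $S$ contains a compact connected commutative submonoid which meets the minimal ideal.
\item\label{Zero} If $S$ has a zero then every compact group of automorphisms of $S$ has a connected fixed point set.
\end{enumerate}
\end{cor}

\begin{proof}\
\begin{itemize}
\item[\eqref{Units}] The units form a compact group, which acts continuously on $S$ by conjugation. The set $P$ given by Theorem \ref{Main} is the required submonoid.

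\item[\eqref{Zero}] Here $P$ contains both $1$ and $0$. For any fixed point $x$, the set $xP$ is therefore a connected set of fixed points containing both $x$ and $0$.\qedhere
\end{itemize}
\end{proof}

In particular, in each monoid from Example \ref{Fuzzy}, the matrices commuting with $G$ form a connected set.

\begin{rmk}
Compactness of $G$ was used only to make $V$ invariant, but it cannot simply be dropped. The monoid $([0,\infty],\max)$ has equicontinuous products, and the automorphism $x\mapsto2x$ fixes only its two endpoints.
\end{rmk}

\begin{rmk}
Equicontinuity of products was used only for \eqref{piWords}. In an arbitrary compact monoid, we can control the effect of altering a bounded number of factors. The proof of Theorem \ref{Unique} alters an unbounded number, which is why it does not give the full conjecture.
\end{rmk}

\section{Sequence Spaces}\label{Sequences}

\begin{center}
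\textbf{In this section $E$ is a non-zero real normed space.}
\end{center}

Let $c_0(E)$ be the space of null sequences in $E$ with the supremum norm. Linear isometries of $E$ act on $c_0(E)$ coordinatewise. A \emph{block sequence} is a sequence of finitely supported vectors with successive supports. For $E=\mathbb{R}$ and $\Gamma=\{1,-1\}$, the following is Gowers' $c_0$ theorem \cite{Gow92}.

\begin{thm}\label{c0}
Let $\Gamma$ be a non-empty set of surjective linear isometries of $E$ which is totally bounded in the operator norm. Let $f$ be a bounded uniformly continuous real function on the unit sphere of $c_0(E)$. For every $\varepsilon>0$, there is a block sequence $(x_i)$ of unit vectors such that $f$ varies by at most $\varepsilon$ on
\[\Big\{\sum_{i=1}^nt_ig_ix_i:n\geq1,\ g_i\in\Gamma,\ t_i\in[0,1]\text{ and }\max_it_i=1\Big\}.\]
\end{thm}

\begin{proof}
Choose $\delta>0$ so that $|f(x)-f(y)|\leq\varepsilon/4$ whenever $\|x-y\|\leq4\delta$. Then choose $\theta\in(0,1)$ and $k\geq1$ with $1-\theta\leq\delta$ and $\theta^{k-1}\leq\delta$. Let $\Gamma_0\subseteq\Gamma$ be a finite $\delta$-net, and let $A$ be the group generated by $\Gamma$, permuted by left multiplication.

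Fix a unit vector $\xi\in E$. Define $\phi$ on words of height at most $k$, letter by letter, by $\phi(0)=0$ and
\[\phi(jg)=\theta^{k-j}g\xi\qquad(1\leq j\leq k).\]
This map commutes with the action of $A$ and takes $W_k$ into the unit sphere of $c_0(E)$. Comparing coordinates, we see that
\begin{gather}
\label{phiClose}d(v,w)\leq1\qquad\Rightarrow\qquad\|\phi(v)-\phi(w)\|\leq\delta.\\
\label{phiT}\|\phi(T^jw)-\theta^j\phi(w)\|\leq\theta^k\leq\delta.
\end{gather}

Partition the range of $f$ into finitely many sets of diameter at most $\varepsilon/2$, and colour $w\in W_k$ by the set containing $f(\phi(w))$. Apply Theorem \ref{Ramsey} with $\Gamma_0$ to obtain a colour class $X$ and words $w_1<w_2<\cdots$. Put $x_i=\phi(w_i)$.

Consider any $x=\sum_it_ig_ix_i$ as in the statement. Choose $\sigma_i\in\Gamma_0$ within $\delta$ of $g_i$, and choose $j_i\in\{0,\ldots,k\}$ with $|t_i-\theta^{j_i}|\leq\delta$, taking $j_i=0$ when $t_i=1$. Let $s$ be the corresponding word \eqref{Combination}. As the $x_i$ have disjoint supports, \eqref{phiT} gives $\|x-\phi(s)\|\leq3\delta$. Since $s\in X^+$, \eqref{phiClose} then yields $v\in X$ with $\|x-\phi(v)\|\leq4\delta$. So $f(x)$ lies within $\varepsilon/4$ of the set $f[\phi[X]]$, which has diameter at most $\varepsilon/2$.
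\end{proof}

\begin{cor}
Every Lipschitz real function on the unit sphere of quaternionic $c_0$ is constant to within any given $\varepsilon>0$ on the unit sphere of some infinite dimensional closed quaternionic subspace.
\end{cor}

\begin{proof}
Take $E=\mathbb{H}$ and let $\Gamma$ consist of the unit quaternions, acting by scalar multiplication. The set in Theorem \ref{c0} is then dense in the unit sphere of the closed quaternionic span of $(x_i)$.
\end{proof}

\end{document}
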